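# Fluctuation-induced transport in crowded channels. From the best diode to every possible current curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard-core particles rocked slowly in an asymmetric channel acquire a net current, which changes sign at half filling. This effect is described by a nonlinear Fick–Jacobs equation that has mostly been studied numerically, one cavity shape at a time. Here it is analyzed for all shapes and all forces. At concentration $c$, force $F$ and period $L$, the ratio of net to gross transport never exceeds $|1-2c|\tanh(\beta FL/2)$, and this bound is optimal. Under temporally asymmetric forcing, every half-filled nonuniform channel transports against the strong pulse. Monotone cavities have exactly one reversal with concentration, while other shapes have arbitrarily many. Finally, the current–concentration curves that channels can produce are characterized completely, up to taking limits.

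## I. Introduction

A slow force of zero mean moves a Brownian particle when the substrate lacks mirror symmetry [1] or when the force is asymmetric in time [2]; see [3] for a survey. The review by Suárez, Hoyuelos and Chialvo [4] places a third ingredient beside these two, the interaction between particles. Its central example is a hard-core gas in a chain of asymmetric cavities. Exchanging particles and holes shows that the rectified current is odd about half filling, so it must vanish there.

To see how much this leaves open, imagine a workshop able to carve any periodic channel. With the force and concentration fixed, how good a diode can it make? Must the reversal at half filling be the only one? Given a desired curve of current against concentration, is there a channel that produces it?

Earlier work deals with particular systems. Repeated reversals with density were found in simulations of hard rods in a ratchet potential [5]. For the channel, the particle–hole argument and Monte Carlo results are in [6]. The nonlinear Fick–Jacobs equation was introduced in [7] and compared with simulations for exponential cavities in [8]. The same equation has been analyzed for open corridors at small diffusion [9]. Riccati and Cole–Hopf methods have been applied to mean-field exclusion with special profiles of hopping rates [10, 11]. To our knowledge, none of the three questions above has been answered.

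We answer them for the model used in [4], namely the nonlinear Fick–Jacobs equation in the adiabatic limit. All results are exact statements about that model.

Section II introduces the equation and a solvable device made of one pore and several chambers. Section III treats, in turn, asymmetric substrates, asymmetric forcing and reversals caused by interactions. Section IV shows that the device reproduces the curve of every channel.

## II. A pore and its chambers as a diode

Let the width $A(x)$ be $L$-periodic and bounded between two positive constants. Jumps are allowed. The occupied fraction $n(x,t)$ obeys

$$
\frac{\partial n}{\partial t}=\frac{D}{A}\frac{\partial}{\partial x}\left[A\left(\frac{\partial n}{\partial x}-\beta F\,n(1-n)\right)\right],\qquad \beta=\frac1{kT}. \tag{1}
$$

It conserves the concentration $c=\langle n\rangle$, where $\langle g\rangle=\int Ag\,dx/\int A\,dx$ over one period. A stationary periodic profile carries a constant current $J(F,c)=DA[\beta Fn(1-n)-n']$. In the adiabatic limit, the transport is the time average of $J(F(t),c)$.

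For $F>0$, measure $x$ in units of $1/\beta F$ and put $I=J/(D\beta F)$. The period becomes $E=\beta FL$, and

$$
n'=n(1-n)-\frac{I}{A(x)}. \tag{2}
$$

The following facts are of a standard kind. In particular, the concavity is a form of the convexity of effective Hamiltonians [12].

**Lemma 1.**

(a) For each $c\in[0,1]$, Eq. (2) has exactly one periodic solution with $\langle n\rangle=c$ and $0\le n\le1$. Call its current $I(c)$. These profiles are continuous in $c$ and strictly increasing in $c$ at every $x$.

(b) Suppose $m$ is periodic and Lipschitz, $\langle m\rangle=c$, and $m(1-m)-m'\ge I_0/A$. Then $I(c)\ge I_0$. The conclusion is strict unless the hypothesis is an equality almost everywhere.

(c) $I(c)$ is continuous and strictly concave, with $I(0)=I(1)=0$.

*Proof.* Let $n$ be a periodic solution with current $I$, and let a periodic $m$ satisfy $m(1-m)-m'\ge I/A$. Then $d=m-n$ obeys $d'\le(1-m-n)d$, so $d\exp[-\int(1-m-n)]$ is nonincreasing. If $d$ vanishes at one point, it vanishes again one period later, and hence everywhere.

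Two profiles with the same mean must meet. This proves uniqueness and (b). It also shows that distinct periodic solutions never meet.

For existence, replace $n(1-n)$ by zero outside $[0,1]$ and start from $n(0)=a\in[0,1]$. The value $n(E)$ is continuous in $(a,I)$ and strictly decreasing in $I$. It is at least $a$ at $I=0$ and tends to $-\infty$ as $I\to\infty$. Thus a unique $I\ge0$, continuous in $a$, gives $n(E)=a$.

For $0<a<1$ this $I$ is positive. The solution then decreases whenever it is outside $(0,1)$, so periodicity keeps it inside. The values $a=0,1$ give constants with $I=0$. The mean therefore increases continuously from 0 to 1 with $a$.

For (c), take two solutions and put $m=\theta n_1+(1-\theta)n_2$. Then

$$
m(1-m)-m'=\frac{\theta I_1+(1-\theta)I_2}{A}+\theta(1-\theta)(n_1-n_2)^2,
$$

and (b) applies. ∎

The substitution $n\to1-n$ gives the particle–hole relation $J(-F,c)=-J(F,1-c)$ of [6]. Similarly, $1-n(-x)$ solves (2) in the mirror-image channel, whose curve is therefore $I(1-c)$. For a square wave $\pm F$, define the rectified current and the rectification coefficient by

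$$
\Delta I(c)=I(c)-I(1-c),\qquad R(c)=\frac{\Delta I(c)}{I(c)+I(1-c)}. \tag{3}
$$

Thus $R$ is the net transport divided by the total transport in both directions.

Where $I/A$ is negligible, Eq. (2) is the logistic flow. We write

$$
T_x(a)=\frac{ae^x}{1-a+ae^x},\qquad
\varphi(a)=T_E(a)-a=\frac{(e^E-1)\,a(1-a)}{1-a+ae^E}. \tag{4}
$$

It is useful to set $Y=e^{E/2}$, $y=(1-a+ae^E)/Y$ and $w(y)=y+1/y$. Then $y\in[1/Y,Y]$ is an increasing affine function of $a$, and

$$
\varphi=\frac{w(Y)-w(y)}{Y-1/Y}. \tag{5}
$$

So $\varphi$ is strictly concave. Its maximum is $\tanh(E/4)$, reached at $a_*=1/(1+Y)$, and $T_E(a_*)=1-a_*$.

Now we build the device. Choose distinct positions $x_l\in(0,E)$ and positive weights $\mu_l$ with sum 1. For small $h$, take

- a pore, $A=h^2$, on $(E-h,E)$;
- chambers, $A=\mu_l/h^2$, on $(x_l,x_l+h)$;
- $A=1$ elsewhere.

**Lemma 2.** As $h\to0$, the curve $I(c)/h$ converges uniformly to the curve with parametric equations

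$$
I/h=\varphi(a),\qquad c=C(a):=\sum_l\mu_lT_{x_l}(a),\qquad 0\le a\le1. \tag{6}
$$

*Proof.* Integrating (2) over a period gives $I\int dx/A\le E/4$, so $I\le hE/4$. Outside the pore $1/A\le1$. Hence $n(x)=T_x(a)+O(h)$ there, uniformly in $a=n(0)$.

Across the pore, $n$ falls by $I/h+O(h)$. Periodicity gives $I/h=\varphi(a)+O(h)$. The chambers hold all but a fraction $O(h)$ of the volume, so $c=C(a)+O(h)$. Finally, $C$ is an increasing homeomorphism of $[0,1]$. ∎

The steps in this construction are only a convenience. If uniformly bounded widths with a common positive lower bound converge almost everywhere, their currents converge, by the Arzelà–Ascoli theorem and uniqueness. Also, multiplying $A$ by a constant merely rescales $I$. The examples below can therefore be made smooth, with walls as gently sloped as desired.

## III. Breaking the symmetry in a crowd: space, time and interactions

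### i. Asymmetries in the substrate

Place a single chamber just after the pore, so that $x_1\to0$. Equation (6) becomes $I\propto\varphi(c)$. A forward force packs particles against the pore, while a backward force drains its other side. From (4), this diode has $R=(1-2c)\tanh(E/2)$. No shape does better.

**Theorem 1.** For every channel, every $F>0$ and every $c\in(0,1)$ with $c\ne1/2$,

$$
\boxed{\;|R(c)|<|1-2c|\,\tanh\frac{\beta FL}{2}\;} \tag{7}
$$

For each $c$, $F$ and $L$, the right side is the supremum of $|R(c)|$ over all channels.

*Proof.* The diode and Lemma 2 establish optimality. The inequality takes three steps.

*Step 1: a comparison at each position.* Write $T_t'$ for the derivative of $T_t$ with respect to its argument. Since $T_t$ is the flow of $n(1-n)$, every solution of (2) satisfies

$$
\frac{d}{ds}T_{E-s}\big(n(x+s)\big)=-\frac{I}{A(x+s)}\,T'_{E-s}\big(n(x+s)\big).
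$$

Integrating over $0\le s\le E$ and using periodicity gives

$$
\frac{\varphi(n(x))}{I}=\int_0^E\frac{T'_{E-s}(n(x+s))}{A(x+s)}\,ds. \tag{8}
$$

For $t>0$, the function $T_t'(n)=e^t/(1-n+ne^t)^2$ decreases strictly in $n$. Take $0<c_1<c_2<1$, with profiles $n_1<n_2$, and put $\rho=I(c_2)/I(c_1)$. Equation (8) yields

$$
\varphi(n_2(x))<\rho\,\varphi(n_1(x))\quad\text{for every }x. \tag{9}
$$

*Step 2: averaging.* We claim that if $\rho<1$, then

$$
\varphi(c_2)<\rho\,\varphi(c_1). \tag{10}
$$

Let $y_1<y_2$ correspond to $n_1<n_2$ as in (5). Then (9) reads

$$
w(y_2)>S(y_1),\qquad S(y):=(1-\rho)w(Y)+\rho w(y).
$$

On $(1/Y,Y)$ we have $S(y)>w(y)\ge2$. Thus $w(y_2)>w(y_1)$. Because $w$ decreases on $(0,1]$, this forces $y_2>1$.

Define $B(y)>1$ by $w(B(y))=S(y)$. Then $B(y)>y$, and $y_2>B(y_1)$. Differentiate the definition twice, using $w''(y)=2/y^3$ and $y^2w'(y)^2=w(y)^2-4$:

$$
w'(B)\,B''=\frac{2\rho}{y^3}\left[1-\rho\cdot\frac yB\cdot\frac{w(y)^2-4}{w(B)^2-4}\right].
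$$

Each of the three factors in the subtracted term lies in $[0,1)$, and $w'(B)>0$. So $B$ is convex, and Jensen's inequality gives

$$
\langle y_2\rangle>\langle B(y_1)\rangle\ge B(\langle y_1\rangle)>1.
$$

Hence $w(\langle y_2\rangle)>S(\langle y_1\rangle)$. Since $y$ is affine in $n$, this is (10).

*Step 3: opposite forces.* Take $c_1=c<1/2$ and $c_2=1-c$. Then

$$
\frac{I(c)}{I(1-c)}<\frac{\varphi(c)}{\varphi(1-c)}=\frac{c+(1-c)e^E}{1-c+ce^E}=:\Lambda. \tag{11}
$$

For $\rho<1$ this is (10). For $\rho\ge1$ it holds because $\Lambda>1$. The mirror-image channel gives the same bound for the reciprocal ratio. Therefore

$$
|R|<\frac{\Lambda-1}{\Lambda+1}=(1-2c)\tanh\frac E2 .
$$

The case $c>1/2$ follows from $R(1-c)=-R(c)$. ∎

At $c\to0$, Eq. (11) reduces to the single-particle factor $e^{\beta FL}$. That factor can be read from the classical quadrature for a tilted potential [3] and also appears in bounds on response [13]. At $c=1/2$ the bound closes on the zero found in [6].

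Between these limits, crowding imposes a ceiling that no force can lift. At $c=1/4$, for instance, the currents in the two directions always differ by less than a factor of 3. The proof of (7) is unchanged if $D$ depends on position, as in the refinement of [14].

### ii. Temporal asymmetries

Consider the zero-mean force of [2], with $0<\epsilon<1$. It equals $F_1=F_0(1+\epsilon)/(1-\epsilon)$ for a fraction $(1-\epsilon)/2$ of the cycle, and $-F_0<0$ for the rest. Whenever $J$ is odd in $F$, the mean current is

$$
\bar J(c)=\frac{(1+\epsilon)F_0}{2}\left[\frac{J(F_1,c)}{F_1}-\frac{J(F_0,c)}{F_0}\right]. \tag{12}
$$

This applies to any channel at $c=1/2$, and to a mirror-symmetric channel at any $c$. In this subsection we use the original units.

**Theorem 2.** In every nonuniform channel, $J(F,1/2)/F$ decreases strictly with $F>0$. Consequently $\bar J(1/2)<0$ for all $F_0$ and $\epsilon$.

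If, in addition, $A$ is even and monotone on $[0,L/2]$, then $\bar J(c)>0$ near $c=0$ and near $c=1$. The current then reverses at least twice.

*Proof.* Let $n$ be the half-filled profile at force $F$. For $0<\theta<1$, put $m=\frac12+\theta(n-\frac12)$. Then $\langle m\rangle=1/2$ and

$$
\theta\beta F\,m(1-m)-m'=\frac{\theta J(F,1/2)}{DA}+\theta(1-\theta^2)\beta F\left(n-\tfrac12\right)^2 .
$$

The last term cannot vanish identically, since $n\equiv1/2$ requires constant $A$. Lemma 1(b) gives $J(\theta F,1/2)>\theta J(F,1/2)$, which is the first assertion.

The dilute end is a single-particle calculation. The stationary equation integrates to

$$
n(x)=\frac JD\int_0^\infty\exp\left[-\beta F\int_x^{x+z}(1-n)\right]\frac{dz}{A(x+z)}.
$$

As $c\to0$, the profile tends uniformly to zero. Hence

$$
\frac{D\beta Fc}{J}\longrightarrow\beta F\int_0^\infty e^{-\beta Fz}K(z)\,dz,\qquad K(z)=\Big\langle\frac1{A(\cdot+z)}\Big\rangle .
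$$

For an even channel, $K(z)=K(L-z)$. The limit is then the average of $K$ on $[0,L/2]$ with weight proportional to $\cosh[\beta F(L/2-z)]$.

Place the widest point at $x=0$. Up to constants, both $A$ and $-1/A$ are positive superpositions of indicators of arcs centered at 0. The overlap of two such arcs does not increase as one is shifted by $z\in[0,L/2]$. Thus $K$ is nondecreasing on that interval. It is not constant, because its mean exceeds $K(0)$ by the Cauchy–Schwarz inequality.

The ratio of the weight at $F_1$ to that at $F_0$ decreases strictly in $z$. The average of $K$ is therefore smaller at $F_1$, and (12) is positive for small $c$. Mirror and particle–hole symmetry together give $\bar J(1-c)=\bar J(c)$. ∎

Dilute particles in such a channel follow the strong pulse, whereas a half-filled channel opposes it. These reversals are not the one enforced by particle–hole symmetry, since here the current is even about $c=1/2$.

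### iii. Particle interactions

We return to the square wave and to Eq. (2). Let $I_*$ be the maximum of $I(c)$, reached at $c_*$. Each current $0<I<I_*$ is carried by exactly two profiles $u<v$, with concentrations $c_-<c_+$. Define $G=1/(v-u)$ and $P=u+v-1$. Subtracting and adding the equations for $u$ and $v$ gives

$$
G'=PG,\qquad P'=\frac{1-G^{-2}-P^2}{2}-\frac{2I}{A}. \tag{13}
$$

#### a. Monotone cavities reverse once

The simulations of [6] show a range around half filling in which $\Delta I$ is close to zero. Symmetry alone cannot exclude further reversals in that range. The next result does so for Eq. (1) when the cavities are monotone, for example triangular or exponential with one vertical wall.

**Theorem 3.** Suppose $A$ decreases strictly on $(0,E)$ and jumps back at the end of the period. Then, at every force, $\Delta I(c)>0$ for $0<c<1/2$ and $\Delta I(c)<0$ for $1/2<c<1$.

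*Proof.* We show that $c_-+c_+-1=\langle P\rangle$ is negative for every $0<I<I_*$.

First we determine the shape of $G$. From (13),

$$
(P\sqrt G)'=\sqrt G\,H,\qquad H=\frac{1-G^{-2}}2-\frac{2I}A .
$$

Suppose $P<0$ on an interval $(x_1,x_2)\subset(0,E)$ and vanishes at both ends. There $G$ and $A$ both decrease, so $H$ decreases. For $P\sqrt G$ to become negative, $H$ must become negative. It then stays negative, and $P\sqrt G$ cannot return to zero. So no such interval exists.

It follows that there are $0\le x_m\le x_M\le E$ such that $G$ is nonincreasing on $[0,x_m]$, nondecreasing on $[x_m,x_M]$ and nonincreasing on $[x_M,E]$. Moreover $G$ is not constant, since (13) would then make $A$ constant.

Next, (13) gives $(G+G^{-1}-GP^2)'=4IG'/A$, so

$$
\int_0^E\frac{G'}A\,dx=0. \tag{14}
$$

The function $G$ is $C^1$. Almost every value $g$ in its range is taken exactly twice, once rising and once falling. Call the widths at these points $A_\uparrow(g)$ and $A_\downarrow(g)$, and put

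$$
q(g)=\frac1{A_\uparrow}-\frac1{A_\downarrow},\qquad W(g)=\frac{A_\uparrow A_\downarrow}{g}.
$$

Changing variables on each arc, (14) becomes $\int q\,dg=0$. In the same way,

$$
\int_0^EAP\,dx=\int\frac{A_\uparrow-A_\downarrow}{g}\,dg=-\int qW\,dg .
$$

Let $g_0=G(0)=G(E)$. Choose $x_0\in[x_m,x_M]$ with $G(x_0)=g_0$, and let $A_0=A(x_0)$, taking the limit from inside if $x_0$ is an endpoint of the period. Put $W_0=A_0^2/g_0$.

- For $g<g_0$, the falling point precedes the rising point, which precedes $x_0$. Hence $A_\downarrow>A_\uparrow>A_0$, so $q>0$ and $W>W_0$.
- For $g>g_0$, the order is reversed, so $q<0$ and $W<W_0$.

Therefore

$$
\int_0^EAP\,dx=-\int q\,(W-W_0)\,dg<0 .
$$

This proves $c_-+c_+<1$. Letting $I\uparrow I_*$ gives $c_*\le1/2$. For $0<c<1/2$, choose the level $I=I(1-c)$. Then $c_+=1-c$ and $c_-<c<c_+$. Strict concavity gives $I(c)>I(1-c)$. The other half follows because $\Delta I$ is odd about $1/2$. ∎

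#### b. Other cavities reverse as often as desired

**Theorem 4.** Fix any $E>0$, concentrations $0<c_1<\dots<c_k<1/2$ and signs $\sigma_i=\pm1$. There is a smooth channel with $\operatorname{sign}\Delta I(c_i)=\sigma_i$ for every $i$. Alternating signs give at least $2k-1$ reversals on $(0,1)$.

*Proof.* Choose distinct $\xi_1,\dots,\xi_k\in(0,E/2)$. In the device of Section II, place chambers at $E/2\pm\xi_l$ with weights $1/(2k)\pm\delta\eta_l$. The numbers $\eta_l$ and the small $\delta>0$ are chosen below.

Parametrize (6) by $a/(1-a)=\zeta/Y$. Then $y=(1+\zeta Y)/(Y+\zeta)$, so by (5) the parameters $\zeta$ and $1/\zeta$ carry the same current. The concentration is $C_0(\zeta)+\delta p(\zeta)$, where

$$
C_0(\zeta)=\frac1{2k}\sum_{l,\pm}\frac{\zeta e^{\pm\xi_l}}{1+\zeta e^{\pm\xi_l}},\qquad
p(\zeta)=\sum_l\frac{2\eta_l\sinh\xi_l}{\zeta+\zeta^{-1}+2\cosh\xi_l}.
$$

These satisfy $C_0(1/\zeta)=1-C_0(\zeta)$ and $p(1/\zeta)=p(\zeta)$.

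On $(0,1)$, $C_0$ increases from 0 to $1/2$. Define $\zeta_i$ by $C_0(\zeta_i)=c_i$. The matrix with entries $1/(\zeta_i+\zeta_i^{-1}+2\cosh\xi_l)$ is a Cauchy matrix with distinct nodes, so it is invertible. We can therefore choose the $\eta_l$ so that $p(\zeta_i)=-\sigma_i$.

Take $\delta<1-2c_k$ small enough that all weights are positive. The limiting curve (6) rises strictly and then falls strictly. It has equal values at $c_i-\delta\sigma_i$ and $1-c_i-\delta\sigma_i$.

If $\sigma_i=+1$, then $c_i$ lies between these two points and $1-c_i$ lies outside, so $\Delta I(c_i)>0$. If $\sigma_i=-1$, the roles are exchanged. These finitely many strict inequalities persist for small $h$ and after smoothing. ∎

## IV. What an engineer can build

Theorem 4 might suggest that any concave curve can be manufactured. The true constraint is much stronger, and it can be stated exactly. Write $j=I/I_*$, and describe a curve by its two branches $c_-(j)<c_+(j)$ for $0<j<1$. We use the convention $T_{-\infty}=0$.

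**Theorem 5.** For every channel and every $F>0$, there are nonnegative measures $\pi_-$ and $\pi_+$ on $[0,\infty]$, with total masses adding to 1, such that

$$
c_-(j)=\int T_{-s}(j)\,\pi_-(ds),\qquad 1-c_+(j)=\int T_{-s}(j)\,\pi_+(ds). \tag{15}
$$

Conversely, every pair of functions of this form is a pointwise limit of the branches of channels, with $E$ allowed to vary. Thus (15) describes exactly the closure of the set of attainable curves.

The direct part combines the Cole–Hopf substitution with the usual spectral representation of a Weyl function [15]. It is analogous to Bergman's representation for composite materials [16].

*Proof of the representation.* Fix $x$ and a current $I=jI_*$. By (13), $\int_0^EP\,dx=0$. Since $u<v$, it follows that $\int_0^E(u-\frac12)\,dx<0$. Hence

$$
\psi(z)=\exp\int_x^z\left(u-\tfrac12\right)
$$

decays exponentially as $z\to\infty$. By (2), it solves

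$$
-\psi''+\tfrac14\psi=\frac IA\,\psi. \tag{16}
$$

Let $\mathcal H=A(-\partial_z^2+\frac14)$ be the self-adjoint operator in $L^2((x,\infty),dz/A)$ with a Dirichlet condition at $x$. Let $n_*$ be the profile carrying $I_*$. For every test function $\chi$, integration by parts gives

$$
\int\left(\chi'^2+\frac{\chi^2}4-\frac{I_*\chi^2}A\right)dz=\int\left[\chi'-\left(n_*-\tfrac12\right)\chi\right]^2dz\ge0 .
$$

So $\mathcal H\ge I_*$.

Put $\psi_0(z)=e^{-(z-x)/2}$. The difference $\psi-\psi_0$ belongs to the domain of $\mathcal H$, and $(\mathcal H-I)(\psi-\psi_0)=I\psi_0$. Therefore $\psi=\mathcal H(\mathcal H-I)^{-1}\psi_0$. Green's identity and the spectral theorem now give

$$
u(x)=\psi'(x)-\psi_0'(x)=I\int_x^\infty\frac{\psi_0\psi}A\,dz=\int_{[I_*,\infty)}\frac{I\lambda}{\lambda-I}\,\nu_x(d\lambda).
$$

Here $\nu_x$ is the spectral measure of $\psi_0$, which does not depend on $I$.

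With $t=I_*/\lambda$, the integrand is $I_*j/(1-tj)$. Since $u<1$, monotone convergence as $j\uparrow1$ shows that $\nu_x$ has no atom at $t=1$, and that $I_*\nu_x/(1-t)$ has mass at most 1. Express this last measure in the variable $s=-\ln(1-t)$ and call it $\pi_x$. Because

$$
T_{-s}(j)=\frac{j(1-t)}{1-tj}, \tag{17}
$$

we obtain $u(x)=\int T_{-s}(j)\,\pi_x(ds)$.

The $t$-moments of $\nu_x$ are, up to a constant, the Taylor coefficients of $u(x)$ in $j$. They are therefore measurable in $x$, and we may define $\pi_-=\langle\pi_x\rangle$. This proves the first formula in (15).

The second formula is the first one applied to the mirror-image channel, whose lower profile is $1-v(-x)$. Letting $j\uparrow1$ shows that the two masses are $c_*$ and $1-c_*$.

*Proof of the converse.* The kernel $T_{-s}(j)$ is continuous in $s$ on the compact interval $[0,\infty]$. Hence the family (15) is closed under pointwise limits, and measures with finitely many atoms in $(0,\infty)$ are dense in it. It suffices to treat such measures.

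For each atom of $\pi_-$ at $s$, put a chamber with that weight at $E-s$. For each atom of $\pi_+$ at $s$, put one at $s$. These positions are distinct for large $E$.

Let $h\to0$. By Lemma 2, the two branches tend to $C(a_\pm)$, where $a_-<a_*<a_+$ are the roots of $\varphi(a)=j\tanh(E/4)$.

Now let $E\to\infty$. Then $a_*\to0$ and $T_E(a_*)\to1$. So $a_-\to0$ and $T_E(a_+)\to1$. From $\varphi(a)=T_E(a)-a$ we get

$$
T_E(a_-)\to j,\qquad a_+\to1-j .
$$

On the lower branch, a chamber at $E-s$ has occupation tending to $T_{-s}(j)$, while a chamber at $s$ empties. On the upper branch, the first fills, and the second has occupation tending to $T_s(1-j)=1-T_{-s}(j)$. Summing over the chambers gives (15). A diagonal sequence completes the proof. ∎

The theorem has a simple reading. At a given force, any channel has the same normalized curve as a single pore in an infinite tube, with storage volume $\pi_-$ upstream and $\pi_+$ downstream. The upstream volume fixes the dilute branch, and the downstream volume fixes the crowded one. Apart from their total, the two can be designed independently.

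It also gives a test of Eq. (1) that needs no knowledge of the geometry. By (17),

$$
c_-(j)=\sum_{k\ge0}b_k\,j^{k+1},\qquad b_k=\int(1-t)\,t^k\,d\pi_- .
$$

The coefficients must satisfy $b_k\ge b_{k+1}\ge0$ and $b_k^2\le b_{k-1}b_{k+1}$. The same holds for $1-c_+(j)$. A curve that violates one of these inequalities cannot come from (1) for any choice of $A$.

## V. Conclusions

Particle–hole symmetry locates one zero of the rectified current. For the nonlinear Fick–Jacobs equation, much more can be said. Rectification is limited by $|1-2c|\tanh(\beta FL/2)$, and a chamber placed next to a pore approaches this limit. Temporal asymmetry drives every half-filled nonuniform channel against the strong pulse. Monotone cavities reverse only at half filling, while suitably placed chambers give any finite pattern of signs. Two positive measures describe all attainable current curves.

These results assume slow forcing and a concentration that is uniform across the channel. We have not proved them at finite frequency or for the underlying two-dimensional lattice gas. Theorem 1 offers a direct check on those assumptions, since a measured rectification above (7) shows that the adiabatic Fick–Jacobs description has failed.

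## References

[1] M. O. Magnasco, Phys. Rev. Lett. **71**, 1477 (1993).

[2] D. R. Chialvo, M. M. Millonas, Phys. Lett. A **209**, 26 (1995).

[3] P. Reimann, Phys. Rep. **361**, 57 (2002).

[4] G. P. Suárez, M. Hoyuelos, D. R. Chialvo, Papers in Physics **8**, 080004 (2016); arXiv:1703.07882.

[5] I. Derényi, T. Vicsek, Phys. Rev. Lett. **75**, 374 (1995).

[6] G. P. Suárez, M. Hoyuelos, H. O. Mártin, Phys. Rev. E **88**, 052136 (2013).

[7] G. P. Suárez, M. Hoyuelos, H. O. Mártin, Phys. Rev. E **91**, 012135 (2015).

[8] G. P. Suárez, M. Hoyuelos, H. O. Mártin, Phys. Rev. E **93**, 062129 (2016).

[9] A. Iuorio, G. Jankowiak, P. Szmolyan, M.-T. Wolfram, *A PDE model for unidirectional flows: stationary profiles and asymptotic behaviour*, arXiv:2010.14424; *Canards in a bottleneck*, arXiv:2211.16652.

[10] G. Lakatos, J. O'Brien, T. Chou, J. Phys. A **39**, 2253 (2006).

[11] R. B. Stinchcombe, S. L. A. de Queiroz, Phys. Rev. E **83**, 061113 (2011).

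[12] P.-L. Lions, G. Papanicolaou, S. R. S. Varadhan, *Homogenization of Hamilton–Jacobi equations*, preprint (1987).

[13] Q. Gao, H.-M. Chun, J. M. Horowitz, Phys. Rev. E **105**, L012102 (2022).

[14] R. Zwanzig, J. Phys. Chem. **96**, 3926 (1992).

[15] G. Teschl, *Mathematical Methods in Quantum Mechanics*, American Mathematical Society (2009), Chapter 9.

[16] D. J. Bergman, Phys. Rep. **43**, 377 (1978).
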